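\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Av}{\mathbb{E}}
\begin{document}
\title{Many Photon Teleportation: a Fixed Interferometer and a Linear Number of Ancilla Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme to teleport an unknown joint state of $n$ photons, each of dimension $d$, in which the sender uses one fixed interferometer and photon counters. Every run is accepted, and $O(nd/\sqrt{\epsilon})$ ancilla photons give fidelity $1-\epsilon$ for the whole state. We show that order $nd$ is necessary even with feed-forward, and that fixed circuits which treat the photons one at a time need order $n^{3/2}d$. For a large number $k$ of ancilla photons, we find the optimal infidelity to be $\Theta(nd^2/k^2)$. The optimal failure probability for exact teleportation of $n$ qubits is asymptotic to $n/k$, compared with $n^2/k$ for the Knill-Laflamme-Milburn protocol. The receiver is allowed arbitrary operations throughout.
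\end{abstract}
\maketitle

\section{Introduction}
Teleportation \cite{bennett} of a photonic qubit is limited by the Bell measurement, which succeeds at most half of the time in a fixed linear optical circuit without extra photons \cite{cl}. Knill, Laflamme and Milburn (KLM) reduced the failure probability to $1/(k+1)$ using $k$ ancilla photons \cite{klm}, and Grice obtained a similar scaling for the Bell measurement itself \cite{grice}. Later than KLM, but with the same circuit, Franson \emph{et al.} accepted all the outcomes and reached an error of order $1/k^2$ \cite{franson}. The best ancilla weights for that circuit are known for both tasks \cite{grudka,oshima}.

Additional degrees of freedom (DOFs), such as orbital angular momentum (OAM), offer another route. Chithrabhanu \emph{et al.} used a three particle hyper-entangled state to send two qubits, carried by two photons, to a single receiver with unit efficiency \cite{source}. However, as in Ref.~\cite{boschi}, the qubits must be written on photons which are already entangled with the receiver. States arriving on independent photons have been teleported in two DOFs \cite{wang} and in three dimensions \cite{luo}, with low efficiency. In dimension $d$, recent analyzers succeed with probability about $2/d^2$ \cite{bharos,ustun}. They need at least $d-2$ ancilla photons \cite{calsamiglia,rimock}, and with this number the success probability cannot exceed $1/d$ \cite{gullans}.

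When these methods are applied to $n$ photons, each photon gets its own ancillas and the errors add up. For a fixed total error, $n$ qubits cost order $n^2$ photons with KLM and order $n^{3/2}$ with Ref.~\cite{franson}. A gain from treating the inputs jointly is known in port-based teleportation \cite{strelchuk,kopszak}, but there the sender's measurement is not restricted to linear optics.

In this article, we show that a constant number of ancilla photons per input mode is enough, however many photons are teleported. Section~\ref{sc.2} defines the task and the shared state, and Section~\ref{sc.3} describes the sender's circuit. The fidelity is derived in Section~\ref{sc.4}. In Section~\ref{sc.5} we prove limits for all linear optical schemes. Section~\ref{sc.6} treats large $k$ and exact teleportation, and Section~\ref{sc.7} concludes.

\section{Description of the task and the proposed state}\label{sc.2}
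Alice receives photons $i=0,\dots,n-1$. Photon $i$ occupies $d\ge2$ modes $a_{ic}$, and we call $c=1,\dots,d$ the rail. For example, polarization together with two OAM values gives $d=4$. The input space has dimension $D=d^n$, basis states $\ket{x}=\prod_i a^\dagger_{ix_i}\ket{0}$ and projector $\Pi$. The two qubits of Ref.~\cite{source} correspond to $n=d=2$.

Alice and Bob share a state $\ket{\Phi}$, independent of the input, with at most $k$ photons on Alice's side. She sends her modes through a fixed passive interferometer, counts the photons in all its outputs and announces the result $s$. Bob may then perform any operation. All components are ideal. Mixed resources and unobserved modes need no separate treatment, since giving Bob the purification or the missing counts can only help him.

Outcome $s$ maps the input to Bob's system by an operator $\mathcal K_s=V_s\sqrt{E_s}$, where $V_s$ is a partial isometry and $\sum_sE_s=1$ on the input space. His best entanglement fidelity $F$, and his best probability $P$ of heralded exact teleportation, are
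\begin{equation}\label{FP}
F=\frac{1}{D^2}\sum_s\big(\tr\sqrt{E_s}\big)^2,\qquad P=\sum_s\lambda_{\min}(E_s).
\end{equation}
Indeed, if his Kraus operators are $\mathcal R_\mu$, the Cauchy-Schwarz inequality gives $\sum_\mu|\tr\mathcal R_\mu\mathcal K_s|^2\le(\tr\sqrt{E_s})^2$, and the correction $V_s^\dagger$ attains this. Exact branches of total probability $p$ require $p\,1\le E_s$, and the filter $\sqrt{\lambda_{\min}}E_s^{-1/2}V_s^\dagger$ attains $p=\lambda_{\min}$. Both expressions are increasing and homogeneous of degree one in each $E_s$.

Alice can also apply a random generalized Pauli operator to each photon, which Bob undoes. This gives a Pauli channel with no-error probability $F$. Thus every input, entangled or not, can be delivered with fidelity at least $F$.

We now describe the state. Take $dM$ channels $\alpha=(c,j)$, with $j=0,\dots,M-1$, and give each channel $L\ge k+n$ ancilla modes. For $T\subset\{1,\dots,L\}$, let $\ket{T}_{\rm A}$ have one photon in each mode of $T$. Let $\ket{T}_{\rm B}$ be orthonormal states of Bob, for instance those of the partner photons. The proposed state is
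\begin{equation}\label{state}
\ket{\Phi}=\sum_t\sqrt{q(t)}\bigotimes_\alpha\binom{L}{t_\alpha}^{-1/2}\sum_{|T|=t_\alpha}\ket{T}_{\rm A}\ket{T}_{\rm B},
\end{equation}
where $q$ is a probability distribution on occupation vectors $t$ with $\sum_\alpha t_\alpha\le k$. It will be chosen below. We write $(N)_m=N(N-1)\cdots(N-m+1)$.

\section{Optical scheme for the joint measurement}\label{sc.3}
Alice's circuit has three stages. First, the $n$ input modes of each rail enter an $M$-port Fourier multiport,
\begin{equation}\label{fourier}
a^\dagger_{ic}=\frac{1}{\sqrt M}\sum_j\omega^{j\beta_i}\,b^\dagger_{cj},\qquad\omega=e^{2\pi{\rm i}/M},
\end{equation}
with $\beta_i=i+2ni^2$ and $M=4n^3$. The entry ports form a Sidon set, that is,
\begin{equation}\label{sidon}
\beta_i+\beta_{i'}\ ({\rm mod}\ M)\ \text{ determines the pair }\{i,i'\}.
\end{equation}
This holds because the sum is smaller than $M$ and $i+i'<2n$, so that it fixes both $i+i'$ and $i^2+i'^2$.

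Second, each channel $b_\alpha$ is split equally into $L$ ports. Third, each port meets its ancilla mode on a 50:50 beam splitter, and both outputs are counted. The last two stages follow the multimode quantum scissors of Refs.~\cite{andersen,goyal}. The first stage makes all the input photons share the same ancillas.

Call an outcome clean if no beam splitter gives more than one count. Suppose that the set $S_\alpha$ of beam splitters fires in channel $\alpha$, with $|S_\alpha|=s_\alpha$, and that $y_\alpha$ input photons entered this channel. They occupied a subset $Y\subset S_\alpha$, with amplitude $(y_\alpha!/L^{y_\alpha})^{1/2}$, and the $t_\alpha=s_\alpha-y_\alpha$ ancilla photons occupied the rest. Each count contributes a factor $\pm1/\sqrt2$. Different subsets $Y$ leave Bob in orthogonal states. Hence the effect of the outcome is diagonal in $y$ before compression by $\Pi$, with entries
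\begin{equation}
q(s-y)\prod_\alpha 2^{-s_\alpha}\binom{s_\alpha}{y_\alpha}\frac{y_\alpha!}{L^{y_\alpha}}\binom{L}{t_\alpha}^{-1}.
\end{equation}
There are $\prod_\alpha2^{s_\alpha}\binom{L}{s_\alpha}$ clean outcomes with the same vector $s$, and their effects are equal. Adding them gives
\begin{equation}
q(s-y)\prod_\alpha\frac{(L-t_\alpha)_{y_\alpha}}{L^{y_\alpha}}\ge(1-\delta)\,q(s-y),
\end{equation}
where $\delta=n(k+n)/L$. Therefore,
\begin{equation}\label{reduce}
F\ge(1-\delta)\bar F,\qquad P\ge(1-\delta)\bar P,
\end{equation}
where $\bar F$ and $\bar P$ are given by Eq.~\eqref{FP} with the effects
\begin{equation}\label{ideal}
\bar E_s=\Pi\,q(s-\hat y)\,\Pi,\qquad\hat y_\alpha=b^\dagger_\alpha b_\alpha .
\end{equation}
In effect, Alice learns only the sum of the input and the ancilla occupations. It remains to make this sum nearly independent of the input state.

\section{Simultaneous teleportation of $n$ photons using the new state}\label{sc.4}
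Choose integers $K\ge0$ and $w\ge1$. Independently for each rail, let the number of ancilla photons be $u$ with probability $g(u)^2$, where
\begin{equation}
g(u)=\sqrt{\frac{2}{w+1}}\,\sin\frac{\pi(u-K+1)}{w+1}
\end{equation}
for $K\le u\le K+w-1$, and $g=0$ otherwise. Smooth weights of this kind come from Refs.~\cite{franson,oshima}. Each of these photons is assigned independently and uniformly to one of the $M$ channels of its rail. This defines $q$, with at most $d(K+w-1)$ photons.

\medskip\noindent\textbf{Result 1.} \emph{If $\gamma=n/(K+1)<1$, then}
\begin{equation}\label{main}
F\ge(1-\gamma)e^{\gamma}\left[1-\frac{\pi^2n}{(w+1)^2}\right](1-\delta).
\end{equation}
\emph{Consequently, for all $n$, $d$ and $k\ge1$, there is a fixed circuit with}
\begin{equation}\label{cor}
1-F\le\frac{(4n^2+40n)\,d^2}{k^2}.
\end{equation}
\emph{In particular, $k\ge7nd/\sqrt\epsilon$ gives $F\ge1-\epsilon$.}

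\subsection{Form of the effects}
Let $N_c=\sum_js_{cj}$, and let $\nu_c=\nu_c(x)$ be the number of input photons on rail $c$. Let $r(s)$ be the probability of $s$ when $N_c$ labels are drawn independently and uniformly from the channels of each rail. We denote the average over $r$, at fixed $\mathbf N=(N_c)$, by $\Av$. The ratio of two multinomial probabilities gives
\begin{equation}
q(s-y)=r(s)\,g_{\mathbf N-\nu}^2\prod_c\frac{M^{\nu_c}}{(N_c)_{\nu_c}}\prod_j(s_{cj})_{y_{cj}},
\end{equation}
with $g_{\mathbf N-\nu}=\prod_cg(N_c-\nu_c)$. The operator $\bar E_s$ is block diagonal in $\nu$. On each block with $g_{\mathbf N-\nu}\ne0$, write
\begin{equation}\label{block}
\bar E_s=r(s)\,g^2_{\mathbf N-\nu}R_s,\qquad R_s\ge0 .
\end{equation}

The matrix element $\bra{x}R_s\ket{x'}$ is a product over the rails. Consider one rail and drop its index. Let $j_1,\dots,j_N$ be its labels, and let $I$ and $I'$ be the sets of $\nu$ photons which $x$ and $x'$ put on it. On $\nu$ photons we have
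\begin{equation}
\prod_j(s_j)_{\hat y_j}=\sum_{|Y|=\nu}\Big(\prod_{l\in Y}b^\dagger_{j_l}\Big)\ket0\bra0\Big(\prod_{l\in Y}b_{j_l}\Big),
\end{equation}
where $Y\subset\{1,\dots,N\}$. By Eq.~\eqref{fourier}, the factor for this rail is
\begin{equation}\label{R}
R_{II'}=\frac{1}{(N)_\nu}\sum_{f,f'}\prod_{i\in I}\omega^{-j_{f(i)}\beta_i}\prod_{i\in I'}\omega^{j_{f'(i)}\beta_i}.
\end{equation}
Here $f$ and $f'$ run over the injections of $I$ and $I'$ into $\{1,\dots,N\}$ which have the same image.

\subsection{The first two moments}
Both moments can be found exactly. The calculation is similar in spirit to the expansions of permanents used for noisy boson sampling \cite{kalai}. Since the $\beta_i$ are distinct modulo $M$, a term of Eq.~\eqref{R} has nonzero average only if $I=I'$ and $f=f'$. Thus
\begin{equation}\label{first}
\Av\bra xR_s\ket x=1 .
\end{equation}

For $|R_{II'}|^2$, let $h,h'$ be the injections in the conjugate factor. A term averages to one if the coefficient of every $j_l$ in the exponent vanishes modulo $M$, and to zero otherwise. If $l$ lies only in the image of $f$, the condition is $f^{-1}(l)=f'^{-1}(l)$, and similarly for $h$. If $l$ lies in both images, Eq.~\eqref{sidon} leaves two possibilities. Either both of these equalities hold, or
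\begin{equation}
f^{-1}(l)=h^{-1}(l)\ \ne\ f'^{-1}(l)=h'^{-1}(l).
\end{equation}
So a term survives exactly when $f'^{-1}f$ and $h'^{-1}h$ are the same bijection $\sigma:I\to I'$, and $f$ and $h$ agree on the points which $\sigma$ moves. If it moves $m(\sigma)$ points, there are $(N)_\nu$ choices of $f$ and then $(N-m)_{\nu-m}$ choices of $h$. Hence
\begin{equation}
\Av|R_{II'}|^2=\sum_{\sigma:I\to I'}\frac{1}{(N)_{m(\sigma)}} .
\end{equation}

Now multiply over the rails, which are independent, and sum over $x'$. A choice of $x'$ together with one bijection per rail is the same as a permutation $\sigma$ of the $n$ photons. Also, $N_c-\nu_c\ge K$ on the blocks that occur, so each factor of $(N_c)_m$ is at least $K+1$. Let $D_m$ be the number of permutations of $m$ objects without a fixed point, for which $\sum_mD_m\gamma^m/m!=e^{-\gamma}/(1-\gamma)$. Then
\begin{eqnarray}
\Av\bra xR_s^2\ket x&\le&\sum_{\sigma\in S_n}(K+1)^{-m(\sigma)}\nonumber\\
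&=&\sum_m\binom nm\frac{D_m}{(K+1)^m}\le\frac{e^{-\gamma}}{1-\gamma}.\label{second}
\end{eqnarray}
Note that this bound depends on $n$ only through $\gamma$. It has no term linear in $\gamma$, because a permutation cannot move exactly one photon.

\subsection{Fidelity}
For a random variable $\lambda\ge0$, H\"older's inequality gives $\Av\lambda\le(\Av\sqrt\lambda)^{2/3}(\Av\lambda^2)^{1/3}$. Apply it to the spectral distribution of $R_s$ in the state $\ket x$, averaged over $s$. Equations~\eqref{first} and \eqref{second} give
\begin{equation}
\Av\bra x\sqrt{R_s}\ket x\ge\sqrt{(1-\gamma)e^\gamma}.
\end{equation}
Substituting Eq.~\eqref{block} into Eq.~\eqref{FP} and using the convexity of the square, we get
\begin{eqnarray}
\bar F&=&\sum_{\mathbf N}\Av\Big(\frac1D\sum_xg_{\mathbf N-\nu(x)}\bra x\sqrt{R_s}\ket x\Big)^2\nonumber\\
&\ge&\frac{(1-\gamma)e^\gamma}{D^2}\sum_{x,x'}\prod_c\Omega\big(\nu_c(x)-\nu_c(x')\big),\label{overlap}
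\end{eqnarray}
where $\Omega(v)=\sum_ug(u)g(u+v)$ lies in $[0,1]$.

The quantity $2-2\Omega(v)$ is the squared distance between $g$ and its shift by $v$, and $\Omega(1)=\cos[\pi/(w+1)]$. The triangle inequality therefore gives
\begin{equation}
1-\Omega(v)\le v^2[1-\Omega(1)]\le\frac{\pi^2v^2}{2(w+1)^2}.
\end{equation}
For independent uniform $x$ and $x'$, the mean of $\sum_c[\nu_c(x)-\nu_c(x')]^2$ is $2n(1-1/d)$. Using $\prod\Omega\ge1-\sum(1-\Omega)$ in Eq.~\eqref{overlap}, and then Eq.~\eqref{reduce}, proves Eq.~\eqref{main}.

Equation~\eqref{cor} is trivial for $k\le2nd$. Otherwise take $K=\lfloor k/2d\rfloor$, $w=K+1$ and $L\ge2(k+n)k^2/d^2$. At most $2dK\le k$ photons are used. We have $\gamma\le2nd/k$, $w+1\ge k/2d$ and $\delta\le nd^2/2k^2$. Since $(1-\gamma)e^\gamma\ge1-\gamma^2$ and $4\pi^2+\frac12<40$, Eq.~\eqref{cor} follows.

\section{Limits on linear optical teleportation}\label{sc.5}
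We say that a scheme treats the photons one at a time if each input photon enters its own fixed interferometer. The ancillas of these interferometers may still be entangled with each other, and Bob may still act jointly.

\medskip\noindent\textbf{Result 2.} \emph{For every scheme with at most $k$ ancilla photons, even if later interferometers depend on earlier counts,}
\begin{equation}\label{rank}
F\le(3/4)^n\,e^{4k/d}.
\end{equation}
\emph{For every fixed interferometer,}
\begin{equation}\label{global}
F\le\left[1+\frac{nd^2}{21(k+nd)^2}\right]^{-1},\qquad P\le\frac{k}{k+n}.
\end{equation}
\emph{If the photons are treated one at a time,}
\begin{equation}\label{local}
F\le\exp\left[-\frac{n^3d^2}{22(k+nd)^2}\right],\quad P\le\Big(\frac{k}{k+n}\Big)^n.
\end{equation}

By Eq.~\eqref{rank}, $F\ge0.9$ requires $k\ge nd/22$, so Result 1 has the optimal order. By Eq.~\eqref{local}, the fidelity of a one at a time scheme with $k=O(nd)$ is exponentially small in $n$.

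\subsection{Rank of an outcome}
This step adapts the rank argument of Refs.~\cite{calsamiglia,rimock}. A complete record of counts fixes all the interferometers that were used. It therefore acts on Alice's modes as $\bra0b_1\cdots b_N$, up to a constant, with $N\le k+n$. Each annihilation operator $b_l$ is the sum of an input part and an ancilla part.

On expanding the product, only the terms with exactly $n$ input parts survive. Each of them has rank at most one, so $\operatorname{rank}E_s\le\binom{k+n}{n}$. Since $(\tr\sqrt E)^2\le\operatorname{rank}E\cdot\tr E$, we get $F\le\binom{k+n}{n}/d^n$. Finally, $\binom{k+n}{n}\le\rho^{-n}(1-\rho)^{-k}$ for $0<\rho<1$. Taking $\rho=4/(3d)$, for which $(1-\rho)^{-1}\le1+4/d$, gives Eq.~\eqref{rank}.

\subsection{A counting identity}
Now fix the interferometer, and let $b_j$ denote its output modes. The total count reveals the number of ancilla photons. Hence $F$ and $P$ are averages over components of $\ket\Phi$ in which this number is definite. We may also add idle photons which go straight to separate detectors. Thus we can assume that exactly $N$ photons are counted, for any chosen $N\ge k+n$.

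Fix $1\le\kappa\le\min(d-1,N)$. Given $s$, draw $\kappa$ of the counted photons at random without replacement, and let $J=(j_1,\dots,j_\kappa)$ list their modes. With $b_J=b_{j_1}\cdots b_{j_\kappa}$, the probability of $J$ is
\begin{equation}
\Pr(J|s)=\bra sb_J^\dagger b_J\ket s/(N)_\kappa .
\end{equation}
Let $a_i^\dagger(\psi)$ create photon $i$ in the state $\psi\in\mathbb C^d$. Each commutator $[b_j,a_i^\dagger(\psi)]$ is a linear functional of $\psi$. So there is a projector $Q_i^J$ of rank $d-\kappa$ such that $a_i^\dagger(\psi)$ commutes with $b_J$ for all $\psi$ in its range. \"Ust\"un and Gullans used such a vector to bound the fusion probability at the minimal photon number \cite{gullans}. Here we use whole subspaces, for any photon number and for all the inputs at once.

For $z\in\{0,1\}^n$, let $Q^J_z$ be the tensor product which has $Q_i^J$ where $z_i=1$ and $1-Q_i^J$ elsewhere. Define two distributions,
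\begin{equation}
p(z)=\sum_{s,J}\Pr(J|s)\frac{\tr E_sQ_z^J}{D},\qquad p_0(z)=\frac{\tr Q^J_z}{D}.
\end{equation}
Under $p_0$ the bits are independent, with mean $\theta=1-\kappa/d$. We claim that, for every set $I$ of input photons,
\begin{equation}\label{identity}
p(z_i=1\text{ for all }i\in I)=\theta^{|I|}\,\frac{(N-|I|)_\kappa}{(N)_\kappa}.
\end{equation}

To see this, note that $b_J^\dagger b_J$ is diagonal in the Fock basis. For a product input $\psi$, we therefore have
\begin{equation}
\sum_s\Pr(J|s)\bra\psi E_s\ket\psi=\frac{\big\|b_J\prod_ia_i^\dagger(\psi_i)\ket\Phi\big\|^2}{(N)_\kappa}.
\end{equation}
Suppose that $\psi_i$ is a unit vector in the range of $Q_i^J$ for each $i\in I$. These creation operators commute with $b_J$ and then act on empty modes. They can be deleted without changing the norm, which leaves $b_J$ acting on a state of $N-|I|$ photons. Sum over orthonormal bases of these ranges, and over fixed bases for the other photons. Then sum over $J$, using $\sum_Jb_J^\dagger b_J=(N-|I|)_\kappa$ on that state. This gives Eq.~\eqref{identity}.

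\subsection{Consequences}
For the bound on $P$, take $\kappa=1$, $N=k+n$ and all the photons in $I$. The left side of Eq.~\eqref{identity} is at least $\theta^nP$, and the right side is $\theta^nk/(k+n)$.

For the bound on $F$, use $\tr Q\sqrt E\le(\tr Q\,\tr QE)^{1/2}$ for each projector $Q_z^J$ in Eq.~\eqref{FP}. Expanding the square, and applying the Cauchy-Schwarz inequality to the sum over $s$ and $J$, we obtain
\begin{equation}\label{bhatt}
F\le\Big(\sum_z\sqrt{p(z)p_0(z)}\Big)^2=:\cos^2\varphi .
\end{equation}
Let $Z=\sum_iz_i$ have means $\mu,\mu_0$ and standard deviations $\Delta,\Delta_0$ under $p,p_0$. Regarding $\sqrt p$ and $\sqrt{p_0}$ as unit vectors,
\begin{eqnarray}
(\mu_0-\mu)\cos\varphi&=&\langle(Z-\mu)\sqrt p,\sqrt{p_0}\rangle\nonumber\\
&&-\langle\sqrt p,(Z-\mu_0)\sqrt{p_0}\rangle\nonumber\\
&\le&(\Delta+\Delta_0)\sin\varphi .
\end{eqnarray}
The last step holds because $(Z-\mu)\sqrt p$ has norm $\Delta$ and is orthogonal to $\sqrt p$, and likewise for $p_0$. This inequality is known \cite{nishiyama}.

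Take $N=k+nd$ and $\kappa=\lfloor d/2\rfloor$, so that $\theta\kappa\ge2d/9$. Equation~\eqref{identity} gives $\mu_0-\mu=n\theta\kappa/N$. It also shows that no two bits are positively correlated, so $\Delta$ and $\Delta_0$ are at most $\sqrt n/2$. Hence $\tan^2\varphi\ge4nd^2/(81N^2)$, which completes Eq.~\eqref{global}.

If the photons are treated one at a time, the counts reveal the ancilla number $k_i$ of each interferometer. We may take these numbers to be definite, and pad the counts to $N_i=k_i+d$. Draw a separate list from each interferometer. The same calculation turns the right side of Eq.~\eqref{identity} into $\prod_{i\in I}\theta(1-\kappa/N_i)$. The bits are now independent, so Eq.~\eqref{bhatt} factorizes and
\begin{equation}
F\le\prod_i\Big[1+\frac{d^2}{21N_i^2}\Big]^{-1}\le\exp\Big[-\sum_i\frac{d^2}{22N_i^2}\Big].
\end{equation}
Similarly, $\kappa=1$ and $N_i=k_i+1$ give $P\le\prod_ik_i/(k_i+1)$. Since $\sum_ik_i\le k$, Jensen's inequality yields both parts of Eq.~\eqref{local}.

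\section{Large ancillas and exact teleportation}\label{sc.6}
A different choice of $q$ in the same circuit approaches the limits in Eq.~\eqref{global}. Let $F_k$ and $P_k$ be the suprema over all fixed interferometers and all states with at most $k$ ancilla photons.

\medskip\noindent\textbf{Result 3.} \emph{For fixed $n$ and $d$, as $k\to\infty$,}
\begin{equation}\label{asymF}
\frac{nd^2}{21}-o(1)\le k^2(1-F_k)\le\pi^2nd^2+o(1).
\end{equation}
\emph{For qubits, $d=2$,}
\begin{equation}\label{asymP}
\lim_{k\to\infty}k\,(1-P_k)=n .
\end{equation}

The lower bounds follow from Eq.~\eqref{global}. For the upper bounds we let one large photon number reference serve all the inputs, much as a coherent reference is reused in Ref.~\cite{aberg}.

For $\xi\in\mathbb R^{dM}$, put $\tau_c=\sum_j\xi_{cj}$ and $\eta_{cj}=\xi_{cj}-\tau_c/M$. Let $B(\tau)\ge0$ be smooth, with $\int B^2=1$ and compact support in the region $\tau_c>0$, $\sum_c\tau_c<1$. Put $A(\xi)=B(\tau)\chi(\eta)$. Here $\chi\ge0$ is a smooth bump, narrow enough that $\xi_{cj}>0$ on the support of $A$, and normalized so that $\int A^2=1$. Choose
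\begin{equation}
q(t)=A(t/k)^2/\mathcal N,\qquad\mathcal N=k^{dM}[1+o(1)].
\end{equation}
With $L=k^4$ we have $\delta=o(k^{-2})$, so it suffices to study $\bar F$ and $\bar P$. Only $O(\mathcal N)$ outcomes contribute, and all the error terms below are uniform in $s$.

A term $a^\dagger_{ic}a_{i'c}$ with $i\ne i'$ takes a state out of the input space. Thus Eq.~\eqref{fourier} gives
\begin{equation}\label{compress}
\Pi\,\hat y_{cj}\,\Pi=\hat\nu_c/M .
\end{equation}
To first order, the counts depend on the input only through the rail totals. Accordingly, only the derivatives $\partial_c=M^{-1}\sum_j\partial/\partial\xi_{cj}$ appear. They leave $\chi$ unchanged and act on $B$ as $\partial/\partial\tau_c$.

\subsection{Exact teleportation}
Taylor expansion of Eq.~\eqref{ideal} about $\xi=s/k$ gives
\begin{equation}
\mathcal N\bar E_s=A^2-\frac1k\sum_c\hat\nu_c\,\partial_c(A^2)+O(k^{-2}).
\end{equation}
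Its least eigenvalue is $A^2-(n/k)\max_c\partial_c(A^2)+O(k^{-2})$. The first term sums to $\mathcal N$ exactly, and the second gives a Riemann sum. Hence
\begin{equation}
k(1-\bar P)\to n\int\max_c\partial_c(B^2)\,d\tau .
\end{equation}
For $d=2$, take $B^2=h_1(\tau_1)h_2(\tau_1+\tau_2)$. Here $h_1$ and $h_2$ are probability densities with smooth square roots, supported inside $(0,1-\epsilon)$ and $(1-\epsilon,1)$, and $h_1$ is unimodal. Total derivatives integrate to zero, so the integral equals
\begin{equation}
\frac12\int|(\partial_1-\partial_2)B^2|=\frac12\int|h_1'|=\max h_1 .
\end{equation}
This can be made arbitrarily close to one, which proves Eq.~\eqref{asymP}.

\subsection{Deterministic teleportation}
Write $A((s-\hat y)/k)=A_0+\hat e$ with $A_0=A(s/k)$. A non-negative function with bounded second derivatives satisfies $|\nabla A|^2\le CA$. So, on $n$ photons, $\|\hat e\|^2\le C'(A_0k^{-2}+k^{-4})$. With $H=\Pi(A_0+\hat e)\Pi\ge0$, we have
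\begin{equation}
W:=\mathcal N\bar E_s=H^2+\Pi\hat e(1-\Pi)\hat e\Pi .
\end{equation}
Fix a large constant $C_1$. If $A_0\le C_1k^{-2}$, both $\sqrt W$ and $H$ are $O(k^{-2})$. Otherwise $\|\hat e\|\le A_0/2$, so that $W\ge H^2\ge A_0^2/4$. We then use the standard inequality $\|\sqrt X-\sqrt Y\|\le\|X-Y\|/(2\sqrt\lambda)$, valid for $X,Y\ge\lambda>0$. It gives $\|\sqrt W-H\|\le\|\hat e\|^2/A_0=O(k^{-2})$. In both cases, Eq.~\eqref{compress} yields
\begin{equation}
\sqrt W=A_0-\frac1k\sum_c\hat\nu_c\,\partial_cA+O(k^{-2}).
\end{equation}

By Eq.~\eqref{FP}, $1-\bar F$ is the sum over $s$ of the variance of $\sqrt{\bar E_s}$ in the maximally mixed state. In that state the rails of the $n$ photons are independent and uniform. Therefore,
\begin{equation}
\lim_{k\to\infty}k^2(1-\bar F)\le\frac nd\sum_c\int(\partial_cB)^2\,d\tau .
\end{equation}
Take $B$ to be a product of smooth approximations to $\sqrt{2d}\sin(\pi d\tau_c)$ on $(0,1/d)$. Each integral can then be made arbitrarily close to $\pi^2d^2$, which proves Eq.~\eqref{asymF}.

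\begin{table*}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Quantity & One at a time & Present scheme & Limit for any fixed circuit\\ \hline
Ancilla photons for $F\ge0.9$, large $n$ & $\Theta(n^{3/2}d)$ & $O(nd)$ & $\Omega(nd)$\\ \hline
Infidelity, $k\to\infty$ & $\Theta(n^3d^2/k^2)$ & $O(nd^2/k^2)$ & $\Omega(nd^2/k^2)$\\ \hline
Failure of exact qubit teleportation, $k\to\infty$ & $\sim n^2/k$ & $\sim n/k$ & $\ge n/(k+n)$\\ \hline
\end{tabular}
\caption{Separate and joint teleportation of $n$ photons of dimension $d$. The one at a time column gives the optimum of that class. Its lower bounds are Eq.~\eqref{local}. Its upper bounds follow by applying Eq.~\eqref{cor} with $n=1$, or the KLM protocol, to each photon.}\label{tb.1}
\end{center}
\end{table*}

The results are collected in Table~\ref{tb.1}. The scheme has the following advantages.
\begin{itemize}
\item[(i)] Unlike in Ref.~\cite{source}, the input may arrive on independent photons. It may involve any number of photons and DOFs, with arbitrary entanglement among them.

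\item[(ii)] The cost per photon does not grow with $n$. For $1000$ qubits, the choice $K=3333$, $w=467$ uses at most $7598$ ancilla photons, and Eq.~\eqref{main} gives $F>0.9$ for large $L$. With the same number, Eq.~\eqref{local} gives $F<0.14$ for every one at a time scheme.

\item[(iii)] Alice needs no feed-forward. At fixed fidelity, allowing it could save at most a constant factor.

\item[(iv)] For exact teleportation of qubits, the failure probability is asymptotically $n$ times smaller than that of KLM with the same total number of photons. This already gives a factor of two for the two qubits of Ref.~\cite{source}.
\end{itemize}

\section{Conclusion}\label{sc.7}
We have shown that $\Theta(nd)$ ancilla photons are necessary and sufficient to teleport $n$ photons of dimension $d$ with a fixed high fidelity, when the sender is restricted to linear optics and photon counting. The saving comes from mixing the inputs with each other before they meet the ancillas. For large ancillas, the same circuit has the optimal order of infidelity and, for qubits, the optimal leading term of the failure probability.

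The gain has a price. Bob's correction $V_s^\dagger$ is specified by the polar decomposition, but it is in general a joint nonlinear operation, and we have not given an efficient circuit for it. The schemes bounded in Section~\ref{sc.5} are allowed the same freedom. The number of modes is polynomial but large, and we have not counted the preparation of the shared state or the effect of loss. It also remains to find the optimal infidelity when $n$ and $k/(nd)$ grow together, where our bounds differ by a factor of order $n$.

\begin{thebibliography}{30}
\bibitem{bennett} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, R.~Jozsa, A.~Peres, and W.~K. Wootters, Phys. Rev. Lett. 70, 1895 (1993).

\bibitem{cl} J.~Calsamiglia and N.~L\"utkenhaus, Maximum efficiency of a linear-optical Bell-state analyzer, Appl. Phys. B 72, 67 (2001).

\bibitem{klm} E.~Knill, R.~Laflamme, and G.~J. Milburn, A scheme for efficient quantum computation with linear optics, Nature 409, 46 (2001).

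\bibitem{grice} W.~P. Grice, Arbitrarily complete Bell-state measurement using only linear optical elements, Phys. Rev. A 84, 042331 (2011).

\bibitem{franson} J.~D. Franson, M.~M. Donegan, M.~J. Fitch, B.~C. Jacobs, and T.~B. Pittman, High-fidelity quantum logic operations using linear optical elements, Phys. Rev. Lett. 89, 137901 (2002).

\bibitem{grudka} A.~Grudka and J.~Mod{\l}awska, Optimal state in the Knill-Laflamme-Milburn scheme of linear optical teleportation, arXiv:0707.0759.

\bibitem{oshima} K.~Oshima, Channel fidelities for high-fidelity approach in KLM scheme, arXiv:1804.10297.

\bibitem{source} P.~Chithrabhanu, A.~Aadhi, S.~G. Reddy, S.~Prabhakar, G.~K. Samanta, G.~Paul, and R.~P. Singh, Three particle hyper entanglement: teleportation and quantum key distribution, arXiv:1311.7318.

\bibitem{boschi} D.~Boschi, S.~Branca, F.~De Martini, L.~Hardy, and S.~Popescu, Phys. Rev. Lett. 80, 1121 (1998).

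\bibitem{wang} X.-L. Wang \emph{et al.}, Quantum teleportation of multiple degrees of freedom of a single photon, Nature 518, 516 (2015).

\bibitem{luo} Y.-H. Luo \emph{et al.}, Quantum teleportation in high dimensions, Phys. Rev. Lett. 123, 070505 (2019).

\bibitem{bharos} N.~Bharos, L.~Markovich, and J.~Borregaard, Efficient high-dimensional entangled state analyzer with linear optics, Quantum 9, 1711 (2025).

\bibitem{ustun} G.~\"Ust\"un, E.~G. Rieffel, S.~J. Devitt, and J.~Saied, Fusion for high-dimensional linear-optical quantum computing with improved success probability, Phys. Rev. Applied 24, 044024 (2025).

\bibitem{calsamiglia} J.~Calsamiglia, Generalized measurements by linear elements, Phys. Rev. A 65, 030301 (2002).

\bibitem{rimock} N.~Rimock and Y.~Oz, Generalized fusion of qudit graph states, arXiv:2510.16623.

\bibitem{gullans} G.~\"Ust\"un and M.~J. Gullans, Limits on linear-optical qudit fusion with minimal ancillas, arXiv:2612.43102.

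\bibitem{strelchuk} S.~Strelchuk, M.~Horodecki, and J.~Oppenheim, Generalized teleportation and entanglement recycling, Phys. Rev. Lett. 110, 010505 (2013).

\bibitem{kopszak} P.~Kopszak, M.~Mozrzymas, M.~Studzi\'nski, and M.~Horodecki, Multiport based teleportation: transmission of a large amount of quantum information, arXiv:2008.00856.

\bibitem{andersen} U.~L. Andersen and T.~C. Ralph, High-fidelity teleportation of continuous-variable quantum states using delocalized single photons, Phys. Rev. Lett. 111, 050504 (2013).

\bibitem{goyal} S.~K. Goyal and T.~Konrad, Teleporting photonic qudits using multimode quantum scissors, Sci. Rep. 3, 3548 (2013).

\bibitem{kalai} G.~Kalai and G.~Kindler, Gaussian noise sensitivity and BosonSampling, arXiv:1409.3093.

\bibitem{nishiyama} T.~Nishiyama, A tight lower bound for the Hellinger distance with given means and variances, arXiv:2010.13548.

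\bibitem{aberg} J.~{\AA}berg, Catalytic coherence, Phys. Rev. Lett. 113, 150402 (2014).
\end{thebibliography}
\end{document}
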